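\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathfrak F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sI}{\mathscr I}
\newcommand{\AB}{\mathsf{AB}}
\renewcommand{\Cap}{\mathrm{Cap}}
\newcommand{\ow}{\mathbin{\triangleright}}

\title{Last Exits and the Interlacement Aldous-Broder Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hutchcroft's theorem that the first-entry edges of the random interlacement process generate the oriented wired uniform spanning forest of a transient network. We show that this forest is generated by the last-exit edges of any sequence of independent random walks that covers the network, wherever the walks start. Read backwards from a finite set, the interlacement trajectories are independent random walks, and the theorem follows. The proof rests on a sum that telescopes around a cycle. It does not assume the classical Aldous-Broder theorem and does not approximate the interlacement process.
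\end{abstract}

\maketitle

\section{Introduction}

The \textbf{wired uniform spanning forest} of an infinite network is obtained by gluing together all vertices outside a large finite set, sampling a uniform spanning tree of the resulting finite network, and letting the set grow. It originates in the work of Pemantle \cite{Pem91}. Benjamini, Lyons, Peres and Schramm \cite{BLPS} showed that on a transient network the limit also exists when the trees are oriented towards the glued vertex, and that it can be sampled by a version of \textbf{Wilson's algorithm} \cite{Wilson96}. This oriented limit is the \textbf{oriented wired uniform spanning forest} (OWUSF).

On a finite network there is an older sampling method, the \textbf{Aldous-Broder algorithm} \cite{Aldous90,Broder89}, which runs one random walk and keeps the edge by which each new vertex is discovered. A transient walk may miss most of the vertices. Hutchcroft \cite{H18} overcame this by using the \textbf{interlacement process} of Sznitman \cite{Szni10} and Teixeira \cite{Teix09}, a Poisson process of doubly infinite trajectories, each labelled by a real arrival time. His theorem has since been used to study the ends of the forest \cite{H18} and its critical exponents \cite{H20,HS}. Definitions are given in Section~\ref{Sec:bg}; we write $-e$ for the reversal of an oriented edge $e$.

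\begin{thm}[Interlacement Aldous-Broder {\cite[Theorem 1.1]{H18}}]\label{thm:IAB}
Let $\sI$ be the interlacement process on a transient, connected, locally finite network $G=(V,E,c)$, and fix $t\in\R$. For $v\in V$, take the earliest trajectory of $\sI$ that arrives after time $t$ and visits $v$, and let $e_t(v)$ be the oriented edge along which it first enters $v$. Then
\[\AB_t(\sI)=\{-e_t(v):v\in V\}\]
is distributed as the OWUSF of $G$.
\end{thm}

The proof in \cite{H18} starts from the classical Aldous-Broder theorem on the wired finite networks. It encodes the walks on these networks as Poisson processes of excursions, shows that these converge in distribution to $\sI$ for a suitable topology on the space of trajectories, and passes the algorithm to the limit using the Portmanteau theorem.

In this paper we give a proof that needs none of these steps. The point is that, once time is reversed, it no longer matters that the trajectories come from infinity or where they enter a given finite set.

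\begin{thm}[Last-exit algorithm]\label{thm:last}
Let $X^1,X^2,\ldots$ be independent random walks on a transient network $G$, with arbitrary initial distributions. Let $K$ be a set of vertices, each of which is almost surely visited by at least one of the walks. For $v\in K$, take the walk of least index that visits $v$, and let $L(v)$ be the oriented edge along which it leaves $v$ for the last time. Then $\langle L(v)\rangle_{v\in K}$ is distributed as the family of edges of the OWUSF with tails in $K$.
\end{thm}

We prove Theorem~\ref{thm:last} by showing that overwriting a uniform spanning tree with the last-exit edges of a walk preserves its law (Lemma~\ref{L:invariance}), and then overwriting until nothing of the original tree is left in $K$. Theorem~\ref{thm:IAB} is the special case in which the walks start from the normalised equilibrium measure of a finite set $K$. The existence of the interlacement process, which is needed to state Theorem~\ref{thm:IAB}, is the only result we take from the literature on either model. In particular, the argument also reproves the existence of the OWUSF.

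The ingredients have the following precedents. Lemma~\ref{L:invariance} is a form of the \textbf{Markov chain tree theorem}, and the cycle in its proof is the one underlying the classical arguments of \cite{AT89,Aldous90,Broder89}. Closing up the cycle with an extra edge from the root to the starting point is a device used for rotor walks by Holroyd et al.\ \cite[\S3]{HLMPPW}. Repeated overwriting is an instance of \textbf{coupling from the past}, which Propp and Wilson \cite{PW98} applied to spanning trees of finite graphs using excursions from the root. The time-reversal symmetry of interlacements goes back to \cite{Szni10}, and Hu, Lyons and Tang \cite[\S3.2]{HLT} state a last-exit version of Theorem~\ref{thm:IAB}. Other proofs of the finite Aldous-Broder theorem are given in \cite{HLT,FM,Zheng}. What we add is the use of arbitrary starting points to dispense with the approximation of $\sI$. We are not aware of an earlier statement of Theorem~\ref{thm:last}.

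\section{Background and definitions}\label{Sec:bg}

\subsection{Networks and random walks}
A \textbf{network} is a connected, locally finite graph with conductances $c:E\to(0,\infty)$. Loops and multiple edges are allowed. An oriented edge $e$ has tail $e^-$ and head $e^+$, and we put
\[c(v)=\sum_{e^-=v}c(e),\qquad p(e)=\frac{c(e)}{c(e^-)}.\]
The \textbf{random walk} leaves $e^-$ along $e$ with probability $p(e)$. Its law and expectation when started at $u$ are denoted $P_u$ and $E_u$, and $\tau_K^+$ is its first positive time in a set $K$. Paths always record the edges they use. For a finite path $\gamma$ from $u$ to $v$, write $p(\gamma)$ for the product of $p$ over its steps and $\gamma^\leftarrow$ for its reversal. Since $c(e)=c(-e)$, we have
\begin{equation}\label{eq:rev}
c(u)\,p(\gamma)=c(v)\,p(\gamma^\leftarrow).
\end{equation}

\subsection{Uniform spanning forests}
An \textbf{arrow configuration} on a set of vertices is a function $\eta$ assigning to each vertex $v$ of the set an oriented edge $\eta(v)$ with tail $v$. We identify $\eta$ with its set of values.

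Let $H$ be a finite network with a distinguished vertex $\partial$. A spanning tree of $H$ oriented towards $\partial$ is the same thing as an arrow configuration $T$ on the vertices other than $\partial$ in which the arrows lead from every vertex to $\partial$. The \textbf{oriented uniform spanning tree} takes the value $T$ with probability proportional to $\prod_{v\neq\partial}c(T(v))$, and hence to $\prod_{v\neq\partial}p(T(v))$. It can therefore be sampled by choosing independent arrows according to $p$ and conditioning them to form such a tree.

Let $G$ be transient, and let $\langle V_n\rangle_{n\geq0}$ be finite connected sets increasing to $V$. Form $G_n^*$ by gluing $V\setminus V_n$ into one vertex $\partial_n$ and discarding the loops at $\partial_n$. This does not affect the edges with tails in $V_n$, or their values of $p$. Let $T_n$ be the oriented uniform spanning tree of $G_n^*$ with root $\partial_n$. The OWUSF is the weak limit of $T_n$. That is, it is the random arrow configuration $\F$ on $V$ such that $T_n|_K$ converges in distribution to $\F|_K$ for every finite $K\subset V$.

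\subsection{The interlacement process}
A \textbf{trajectory} is a doubly infinite path that visits each vertex finitely often, considered up to time shift. For a finite nonempty set $K$ in a transient network, let $Q_K$ be the measure on doubly infinite paths $W$ with $W_0\in K$ given by
\begin{multline}\label{eq:Q}
Q_K\big(W_0=v,\ \langle W_{-j}\rangle_{j\geq0}\in\sA,\ \langle W_j\rangle_{j\geq0}\in\sB\big)\\
=c(v)\,P_v\big(\sA\cap\{\tau_K^+=\infty\}\big)\,P_v(\sB)
\end{multline}
for $v\in K$ and measurable sets of paths $\sA,\sB$. Its total mass is the \textbf{capacity}
\[\Cap(K)=\sum_{v\in K}c(v)P_v(\tau_K^+=\infty)\in(0,\infty).\]
Sznitman \cite{Szni10} and Teixeira \cite{Teix09} proved that there is a unique $\sigma$-finite measure $Q^*$ on trajectories whose restriction to the trajectories visiting $K$ is the image of $Q_K$, for every such $K$. The interlacement process $\sI$ is the Poisson process of pairs (trajectory, arrival time) whose intensity is the product of $Q^*$ with Lebesgue measure on $\R$.

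It follows that the trajectories that visit $K$ and arrive after time $t$ can almost surely be listed in order of arrival as $W^1,W^2,\ldots$. When parametrised to visit $K$ for the first time at step $0$, they are independent with common law $Q_K/\Cap(K)$.

\section{Interlacement Aldous-Broder}

Let $\eta$ be an arrow configuration and let $X$ be a path that visits each vertex finitely often. We \textbf{overwrite} $\eta$ by $X$ to obtain the configuration
\[(X\ow\eta)(v)=
\begin{cases}
\text{the last edge of $X$ with tail $v$}&\text{if there is one,}\\
\eta(v)&\text{otherwise.}
\end{cases}\]
Write $\eta^e$ for $\eta$ with the arrow at $e^-$ replaced by $e$. If $X$ consists of the edge $e$ followed by the path $X'$, then $X\ow\eta=X'\ow\eta^e$.

\begin{lem}\label{L:invariance}
Let $T$ be the oriented uniform spanning tree of a finite network with root $\partial$. Let $X$ be an independent random walk, started at any vertex $x$ and stopped on hitting $\partial$. Then $X\ow T$ has the same law as $T$.
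\end{lem}

\begin{proof}
Fix a real function $f$ of arrow configurations on the vertices other than $\partial$, and set $h(\eta,y)=E_y\big[f(X\ow\eta)\big]$. Then $h(\eta,\partial)=f(\eta)$, and conditioning on the first step gives
\begin{equation}\label{eq:step}
h(\eta,y)=\sum_{e^-=y}p(e)\,h(\eta^e,e^+)\qquad\text{for }y\neq\partial.
\end{equation}

Now let $\eta$ consist of independent arrows chosen according to $p$. Define a map $s$ on the vertices by $s(y)=\eta(y)^+$ for $y\neq\partial$ and $s(\partial)=x$. Let $C$ be the set of vertices that can be reached from every vertex by iterating $s$ zero or more times. If $y\in C$, then $y$ is reached from $s(y)$, so $y$ lies on a cycle of $s$, and $C$ is exactly this cycle. Thus $C$ is either empty or a cycle, and in both cases
\begin{equation}\label{eq:telescope}
\sum_y\mathbf 1(y\in C)\big[h(\eta,s(y))-h(\eta,y)\big]=0.
\end{equation}

Let $y\neq\partial$, and condition on all arrows other than $\eta(y)$. These determine whether $y\in C$, since an orbit need only be followed until it first reaches $y$. By \eqref{eq:step}, they also determine $h(\eta,y)$, and this is the conditional mean of $h(\eta,s(y))$. So every term of \eqref{eq:telescope} with $y\neq\partial$ has mean zero, and the term $y=\partial$ must have mean zero too. But $\partial\in C$ precisely when $\eta$ is a spanning tree oriented towards $\partial$, and conditionally on this event $\eta$ has the law of $T$. Hence $\E\,h(T,x)=\E\,h(T,\partial)$, which says that $\E f(X\ow T)=\E f(T)$.
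\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
It suffices to treat finite $K$. Take $n$ large enough that $K\subseteq V_n$, and take $T_n$ independent of the walks. Let $X^{i,n}$ be $X^i$ stopped the first time it is outside $V_n$. This is a random walk on $G_n^*$ stopped on hitting $\partial_n$. Conditioning on the starting points and applying Lemma~\ref{L:invariance} $m$ times, we see that
\[T_{n,m}=X^{1,n}\ow\Big(X^{2,n}\ow\big(\cdots\ow(X^{m,n}\ow T_n)\big)\Big)\]
has the same law as $T_n$.

If $X^1,\ldots,X^m$ together visit all of $K$, and none of them visits $K$ after having been outside $V_n$, then $T_{n,m}$ agrees with $L$ on $K$. The total variation distance between the laws of $T_n|_K$ and $L$ is therefore at most
\[\P\big(X^1,\ldots,X^m\text{ do not cover }K\big)+\sum_{i=1}^m\P\big(X^i\text{ visits $K$ after being outside }V_n\big).\]
By transience, each walk visits only finitely many vertices before its last visit to $K$, so the sum tends to zero as $n\to\infty$ with $m$ fixed. The first term tends to zero as $m\to\infty$ by hypothesis. Thus $T_n|_K$ converges in distribution to $L$.
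\end{proof}

It remains to reverse the trajectories. We include the standard computation.

\begin{lem}\label{L:reverse}
Let $K$ be finite and nonempty, let $W$ have law $Q_K/\Cap(K)$, and let $\sigma$ be the last step at which $W$ is in $K$. Then $X=\langle W_{\sigma-j}\rangle_{j\geq0}$ is a random walk with initial distribution
\[\nu(u)=\frac{c(u)P_u(\tau_K^+=\infty)}{\Cap(K)},\qquad u\in K.\]
\end{lem}

\begin{proof}
Let $\gamma$ be a finite path from $u\in K$ to $v\in K$, and let $\sA$ be a measurable set of infinite paths that start at $v$ and never return to $K$. The path $X$ consists of $\gamma$ followed by an element of $\sA$ if and only if $\langle W_{-j}\rangle_{j\geq0}\in\sA$ and $\langle W_j\rangle_{j\geq0}$ follows $\gamma^\leftarrow$ and then never returns to $K$. By \eqref{eq:Q} and \eqref{eq:rev}, this has probability
\[\frac{c(v)\,P_v(\sA)\,p(\gamma^\leftarrow)\,P_u(\tau_K^+=\infty)}{\Cap(K)}=\nu(u)\,p(\gamma)\,P_v(\sA).\]
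The right side is the probability of the same event for a random walk started from $\nu$. Both this walk and $X$ have a last visit to $K$, and cutting the paths there shows that these events determine the law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IAB}]
Fix a finite nonempty set $K$, and let $W^1,W^2,\ldots$ be the trajectories that visit $K$ and arrive after time $t$, in order of arrival. Let $X^i$ be $W^i$ read backwards from its last visit to $K$. By Lemma~\ref{L:reverse}, the $X^i$ are independent, identically distributed random walks. Since $G$ is connected, they almost surely cover $K$.

A vertex $v\in K$ is visited by $W^i$ if and only if it is visited by $X^i$, and the edge by which $W^i$ first enters $v$ is the reversal of the edge by which $X^i$ last leaves $v$. Hence $-e_t(v)=L(v)$ for every $v\in K$. By Theorem~\ref{thm:last}, the restriction of $\AB_t(\sI)$ to $K$ has the limiting law of $T_n|_K$. As $K$ was arbitrary, $T_n$ converges weakly to $\AB_t(\sI)$.
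\end{proof}

\section{Closing discussion}

\subsection{Invariance under a single walk}
Lemma~\ref{L:invariance} has the following counterpart in infinite volume.

\begin{corollary}\label{cor:inv}
If $\F$ is the OWUSF of a transient network and $X$ is an independent random walk started at any vertex, then $X\ow\F$ has the same law as $\F$.
\end{corollary}

\begin{proof}
Generate $\F$ by Theorem~\ref{thm:last}, starting one walk at each vertex. Placing $X$ at the front of the sequence produces $X\ow\F$, and the theorem applies again.
\end{proof}

For rotor walk, Chan proved the analogous statement when all components of the forest are one-ended \cite{Chan2}, and showed that it can fail in general \cite{Chan1}. Corollary~\ref{cor:inv} needs no assumption on ends.

\subsection{Restarting the walk}
Theorem~\ref{thm:last} remains true if the starting point of each walk is chosen as a function of the earlier walks. Indeed, by Lemma~\ref{L:invariance}, the conditional law of $X^{m,n}\ow T_n$ given $X^1,\ldots,X^{m-1}$ is that of $T_n$, so downward induction still shows that $T_{n,m}$ has the law of $T_n$. As in Wilson's algorithm, one may thus enumerate the vertices and always restart at the first one not yet visited. Here each walk runs forever, and every vertex it discovers keeps its last-exit edge.

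\subsection{The finite algorithm}
The same argument contains the classical Aldous-Broder theorem. On a finite network, cut a random walk from $\partial$ into excursions and reverse each one. By \eqref{eq:rev}, the reversed excursions have the same law as the original ones, so after their first steps they are independent random walks stopped at $\partial$. Overwrite an independent oriented uniform spanning tree by the $m$th of them, then the $(m-1)$th, and so on down to the first. This preserves the law of the tree, and for all large $m$ the result is the tree of reversed first-entry edges of the walk.

\end{document}
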